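\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}{Definition}

\title{Rigidity and Non-rigidity of Asymptotically Euclidean $J$-flat Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study asymptotically Euclidean (AE) manifolds on which the $J$-tensor, the fourth order counterpart of the Ricci tensor associated to $Q$-curvature, vanishes. Avalos, Laurain and Marque showed that such a manifold is Euclidean if it is Yamabe positive and three derivatives of its metric decay at a polynomial rate. We prove that in every dimension it suffices that the Yamabe invariant be non-negative and that the metric converge to the Euclidean one in $C^0$, with no rate. In dimension four we find the optimal hypothesis: rigidity holds whenever $Y([g])>-Y(S^4)$, and there is a non-flat, one-ended, $J$-flat AE manifold with $Y([g])=-Y(S^4)$. In particular, unlike Ricci-flatness, $J$-flatness alone does not characterise Euclidean space among AE manifolds.
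\end{abstract}

\section{Introduction}

This paper concerns the rigidity of asymptotically Euclidean (AE) manifolds $(M^n,g)$, $n\geq 3$, under a fourth order curvature condition. Outside a compact set, such a manifold is a finite union of ends, each identified with the exterior of a ball in $\R^n$, along which $g$ approaches the Euclidean metric $\delta$. These spaces describe isolated systems in General Relativity. A basic fact about them, on which the equality case of the positive mass theorem rests, is that a Ricci-flat AE manifold is Euclidean (see \cite{Bartnik,LP}). By the Bishop--Gromov inequality, this requires nothing more than $g_{ij}\to\delta_{ij}$ at infinity.

To state the fourth order problem, let $S_g\doteq\frac{1}{n-2}\big(\Ric_g-\frac{R_g}{2(n-1)}g\big)$ be the Schouten tensor and $\sigma_g\doteq\mathrm{tr}_gS_g=\frac{R_g}{2(n-1)}$. The $Q$-curvature is
\begin{equation}\label{Q}
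Q_g\doteq-\Delta_g\sigma_g+\frac n2\sigma_g^2-2|S_g|^2 .
\end{equation}
Lin and Yuan \cite{LY} introduced the tensor $J_g\doteq-\frac12DQ_g^*(1)$, which is to $Q_g$ what $\Ric_g$ is to $R_g$. They showed that $\mathrm{tr}_gJ_g=Q_g$, that $\dv_gJ_g=\frac14dQ_g$, and that
\begin{equation}\label{J}
J_g=\frac1nQ_g\,g-\frac1{n-2}B_g-\frac{n-4}{4(n-1)(n-2)}T_g .
\end{equation}
Here $B_g=\Delta_gS_g-\nabla^2\sigma_g+\Rm*S$ is the Bach tensor, $T_g=(n-2)(\nabla^2\sigma_g-\frac1n\Delta_g\sigma_g\,g)+S*S$, and $*$ denotes universal contractions. Metrics with $J_g=0$ are called \emph{$J$-flat}. They are $Q$-singular, and they are the fixed points of the flow recently studied in \cite{CKY}. We shall also need the Yamabe invariant
\[
Y([g])\doteq\inf_{u\in C_0^\infty(M)\setminus\{0\}}\frac{\int_M\big(\frac{4(n-1)}{n-2}|\nabla u|^2+R_gu^2\big)dV_g}{\|u\|^2_{L^{2n/(n-2)}}} .
\]

Building on the fourth order positive energy theorem of Avalos, Laurain and Lira \cite{ALL}, Avalos, Laurain and Marque obtained the following result. As far as we know, it is the strongest one available.

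\begin{theo*}[{\cite[Theorem 1]{ALM}}]
A smooth AE manifold of class $W^{3,p}_{-\tau}$, where $p>n\geq3$ and $\tau>0$, with $J_g=0$ and $Y([g])>0$ is isometric to $(\R^n,\delta)$.
\end{theo*}

Two of these hypotheses have no counterpart in the Ricci-flat case: the polynomial decay of $g-\delta$ and its derivatives, and the sign of $Y([g])$. We shall see that the first can be removed, and that the second can be weakened but not removed. We call a manifold $C^0$-AE when we only ask that $g_{ij}\to\delta_{ij}$ on each end (see Definition \ref{def}). Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq3$, be a smooth $C^0$-AE manifold with $k$ ends and $J_g=0$.
\begin{enumerate}
\item[(i)] If $Y([g])\geq0$, then $(M^n,g)\cong(\R^n,\delta)$.
\item[(ii)] If $n=4$ and $Y([g])>-8\pi\sqrt{6k}$, then $(M^4,g)\cong(\R^4,\delta)$. If $n=4$ and $Y([g])=-8\pi\sqrt{6k}$, then $g$ is conformal to an Einstein metric of negative scalar curvature.
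\end{enumerate}
\end{theorem}

Notice that $8\pi\sqrt6=Y(S^4)$ is the Yamabe invariant of the round sphere. The constant in (ii) is optimal for every number of ends, even among metrics with polynomial decay of all derivatives.

\begin{theorem}\label{example}
For every $k\geq1$ there is a smooth, orientable, non-flat AE manifold $(M^4,g)$ with $k$ ends such that
\[
J_g=0,\qquad Y([g])=-8\pi\sqrt{6k},\qquad \partial^j(g-\delta)=O(r^{-1-j})\quad\text{for all }j\geq0 .
\]
\end{theorem}

These manifolds are of class $W^{3,p}_{-\tau}$ for every $p$ and every $\tau<1$, so the theorem of \cite{ALM} becomes false if its Yamabe hypothesis is deleted. For $n\neq4$ we have not been able to decide whether a non-flat $J$-flat AE manifold exists. By Theorem \ref{main} it would be Yamabe negative, and by the next result its scalar curvature would take negative values arbitrarily far out on each end. In this result nothing is assumed about the other ends of $M$, nor about $Y([g])$.

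\begin{theorem}\label{local}
Let $(M^n,g)$, $n\geq3$, be complete and $J$-flat, and suppose that it has a $C^0$-Euclidean end on which $R_g\geq0$. If $n=4$, suppose also that $R_g=O(r^{-2-\tau})$ on this end for some $\tau>0$. Then $(M^n,g)\cong(\R^n,\delta)$.
\end{theorem}

Theorems \ref{main} and \ref{local} rely on the fact that the equation $J_g=0$ produces decay by itself.

\begin{theorem}\label{decay}
Let $E$ be a $C^0$-Euclidean end of dimension $n\geq3$ on which $J_g=0$. Then there are end coordinates in which $\partial^j(g-\delta)=o(r^{-j})$ for all $j\geq0$. If $n\geq5$, then moreover $|\nabla^j\Rm|=O(r^{-2-\tau-j})$ for all $j\geq 0$ and all $\tau<n-2$.
\end{theorem}

For comparison, \cite[Theorem 3]{ALM} starts from a positive rate and reaches the orders $\tau<n-4$, though it also allows $J_g\neq0$. In Proposition \ref{radial} we exhibit, in every dimension, a complete Yamabe positive $J$-flat manifold with one AE end and one other end, whose curvature is comparable to $r^{-n}$. Thus the exponent $n-2$ cannot be increased, and the sign of $R_g$ in Theorem \ref{local} cannot be replaced by the sign of $Y([g])$.

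Let us indicate where the methods come from. The proof of Theorem \ref{main}(i) does not invoke the positive energy theorem. It does use the idea behind that theorem, which is to integrate the Paneitz equation of a scalar-flat conformal metric, and which appears in \cite{HR,GM,HY,ALL}. That the sign of $R_g$ at infinity controls the sign of the fourth order energy was noticed in \cite{ALL}. In Theorem \ref{main}(ii) we evaluate the total $Q$-curvature on a Yamabe metric, as Gursky \cite{Gursky} did for $Y\geq0$. Theorem \ref{decay} is in the spirit of \cite{CT,AV}, but we linearise the curvature rather than the metric, and so avoid fixing a gauge. Finally, blowing up an Einstein four-manifold by the Green function of the conformal Laplacian is a standard source of Bach-flat AE metrics \cite{GV}. For Theorem \ref{example} we use the Paneitz operator instead, on a negative Einstein manifold whose total $Q$-curvature is exactly that of $S^4$.

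The paper is organised as follows. Section 2 contains definitions and preliminary facts, and Section 3 the proof of Theorem \ref{decay}. In Section 4 we prove Theorem \ref{main}(i) and Theorem \ref{local}, and in Section 5 Theorem \ref{main}(ii). Section 6 is devoted to the examples.

\section{Preliminaries on AE manifolds}

All manifolds are smooth, connected and without boundary, and all metrics are smooth.

\begin{de}\label{def}
A \emph{$C^0$-Euclidean end} of $(M^n,g)$ is a closed subset $E\subset M$, together with a diffeomorphism $x:E\to\{|x|\geq\rho_0\}\subset\R^n$, such that $g_{ij}\to\delta_{ij}$ as $r\doteq|x|\to\infty$. The end is \emph{regular} if $\partial^j(g-\delta)=o(r^{-j})$ for all $j\geq0$. A complete manifold is \emph{$C^0$-AE with $k$ ends} if it contains $k\geq 1$ disjoint $C^0$-Euclidean ends whose union has relatively compact complement.
\end{de}

By the weighted Sobolev embedding \cite{Bartnik}, the manifolds considered in \cite{ALM} are $C^0$-AE. We enlarge $\rho_0$ whenever convenient. We write $\Sigma_\rho\doteq\{r=\rho\}$, and $\Omega_\rho$ for the compact region of a $C^0$-AE manifold bounded by these spheres.

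If $J_g=0$, then $Q_g=0$. Thus \eqref{Q}, \eqref{J} and the Bianchi identities give the system
\begin{align}
\Delta\sigma&=\tfrac n2\sigma^2-2|S|^2,\label{e1}\\
\Delta S&=(1-\theta)\nabla^2\sigma+\Rm*S,\qquad\theta\doteq\tfrac{(n-2)(n-4)}{4(n-1)},\label{e2}\\
\Delta\Rm&=g*\nabla^2S+\Rm*\Rm .\label{e3}
\end{align}

The conformal Laplacian is $L_g\doteq-\Delta_g+\frac{n-2}2\sigma_g$, and the Paneitz operator is
\[
P_gw\doteq\Delta_g^2w+\dv_g\big(4S_g(\nabla w)-(n-2)\sigma_g\nabla w\big)+\tfrac{n-4}2Q_gw .
\]
For $\tilde g=e^{2f}g$ one has (see \cite{HY})
\begin{equation}\label{conf}
P_g\big(e^{\frac{n-4}2f}\big)=\tfrac{n-4}2\,e^{\frac{n+4}2f}Q_{\tilde g}\quad(n\neq4),\qquad P_gf+Q_g=e^{4f}Q_{\tilde g}\quad(n=4).
\end{equation}

We shall use some standard facts on the Yamabe invariant (see \cite{LP}). It is conformally invariant, and it is unchanged by removing finitely many points, since these have zero capacity. On a closed manifold, a class with $Y<0$ contains a metric of constant negative scalar curvature, and any such metric satisfies $Y=R\cdot\Vol^{2/n}$.

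On a regular end we have $\sigma=o(r^{-2})$ and, for every $\mu\in\R$,
\begin{equation}\label{barrier}
\Delta_gr^{-\mu}=\big(\mu(\mu+2-n)+o(1)\big)r^{-\mu-2}.
\end{equation}
The next lemma is classical, and we include the short proof.

\begin{lem}\label{limit}
Let $0<\mu<n-2$. If a smooth function $u$ on a regular end is bounded below and $\Delta_gu=O(r^{-2-\mu})$, then $u=a+O(r^{-\mu})$ for some $a\in\R$.
\end{lem}

\begin{proof}
Solving Dirichlet problems on growing annuli, with multiples of $r^{-\mu}$ as barriers, we find $u_1=O(r^{-\mu})$ with $\Delta_gu_1=\Delta_gu$. Then $h\doteq u-u_1$ is harmonic and bounded below. Let $a$ be its lower limit at infinity. If $a=+\infty$, the maximum principle gives $h\geq\inf h+C(1-(r/\rho_0)^{-\mu})$ for every $C>0$, which is absurd. So $a$ is finite.

Given $\epsilon>0$, the Harnack inequality for $h-a+\epsilon$ provides a diverging sequence of spheres on which $h\leq a+C\epsilon$, with $C$ independent of $\epsilon$. By the maximum principle this bound also holds between the spheres. Hence $h\to a$, and comparison with $\pm Cr^{-\mu}$ concludes the proof.
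\end{proof}

\section{End coordinates and decay, proof of Theorem \ref{decay}}

We begin with a local estimate.

\begin{lem}\label{est}
Let $g$ be a $J$-flat metric on the unit ball $B_1\subset\R^n$, with $\frac12\delta\leq g\leq2\delta$ and $|\Rm|\leq\Lambda$. Then each point of $B_{1/2}$ is the centre of a harmonic chart of uniform size, in which $g$ is uniformly positive and bounded in every $C^j$. Moreover $|\nabla^j\Rm|\leq C_j\sup_{B_1}|\Rm|$ on $B_{1/2}$. All constants depend only on $n$, $\Lambda$ and $j$.
\end{lem}

\begin{proof}
The bounds on $g$ give a lower bound on the volume of geodesic balls, hence on the injectivity radius \cite{CGT}. Therefore there are harmonic charts of uniform size in which $g$ is bounded in $W^{2,p}$, for any fixed $p>n$ \cite{Anderson}.

Suppose that $g$ is bounded in $W^{j+2,p}$, where $j\geq0$. The quadratic terms in \eqref{e1} and \eqref{e2} are then bounded in $W^{j,p}$. By interior estimates, \eqref{e1} bounds $\sigma$ in $W^{j+2,p}$, and then \eqref{e2} bounds $S$ in $W^{j+2,p}$. Since $\Ric_{ab}=-\frac12g^{cd}\partial_{cd}g_{ab}+\partial g*\partial g$ in harmonic coordinates, $g$ is bounded in $W^{j+4,p}$ on a smaller ball. This proves the first claim by induction.

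We may now read \eqref{e1}--\eqref{e3} as linear equations for $\sigma$, $S$ and $\Rm$ whose coefficients are bounded in every $C^j$. Applying interior estimates to them in this order, and iterating, gives the second claim.
\end{proof}

\begin{prop}\label{chart}
A $J$-flat $C^0$-Euclidean end admits regular coordinates $y$, with $|y|/|x|\to1$.
\end{prop}

\begin{proof}
\emph{Step 1: $r^2|\Rm|\to0$.} Suppose that $|x_i|^2|\Rm|(x_i)\geq\epsilon>0$ with $|x_i|\to\infty$. On the closed coordinate ball of centre $x_i$ and radius $|x_i|/2$, let $d_i$ be the Euclidean distance to the boundary, and let $z_i$ maximise $d_i^2|\Rm|$. Then
\[
\ell_i\doteq\tfrac14\sqrt\epsilon\,|\Rm|(z_i)^{-1/2}\leq\tfrac12d_i(z_i),
\]
and $|\Rm|\leq4|\Rm|(z_i)$ on $B_{\ell_i}(z_i)$. Rescaling this ball to $B_1$, we obtain $J$-flat metrics with $|\Rm|\leq\epsilon/4$ and $|\Rm|(0)=\epsilon/16$, which converge uniformly to $\delta$.

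By Lemma \ref{est}, a subsequence converges smoothly, in harmonic charts at $0$, to a metric with non-zero curvature at the centre. But the distance functions converge to the Euclidean distance. Near its centre the limit is therefore isometric to a Euclidean ball as a metric space, and so it is flat. This is a contradiction. Lemma \ref{est} and scaling now give $|\nabla^j\Rm|=o(r^{-2-j})$ for all $j$.

\emph{Step 2: the coordinates.} On $A=\{\frac18<|x|<8\}$ consider the metrics $g_m$ with components $g_{ab}(2^mx)$. Let $y_m=(y_m^1,\dots,y^n_m)$ be $g_m$-harmonic, with $y_m=x$ on $\partial A$. As $g_m\to\delta$ uniformly, the energy estimate shows that $y_m\to x$ in $W^{1,2}(A)$. By Lemma \ref{est} and interior estimates, all the $g_m$-covariant derivatives of $y_m$ are locally bounded. By interpolation, $y_m\to x$ locally uniformly, and $g_m(\nabla y^a_m,\nabla y^b_m)\to\delta^{ab}$ locally uniformly together with all covariant derivatives. By the formula for the Christoffel symbols, $\nabla^jy_m\to0$ locally uniformly for $j\geq2$.

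Set $Y_m(x)=2^my_m(2^{-m}x)$ on $\{2^{m-2}<r<2^{m+2}\}$. Where both maps are defined, $Y_m-Y_{m+1}$ is harmonic and $o(2^m)$, so its $j$-th covariant derivative is $o(2^{m(1-j)})$ in the interior. Using the functions $|Y_m|$, build a partition of unity $\chi_m$ subordinate to the annuli $\{2^{m-1}<r<2^{m+1}\}$, with $|\nabla^j\chi_m|\leq C_j2^{-mj}$. Then $y\doteq\sum_m\chi_mY_m$ satisfies
\[
|y-x|=o(r),\qquad g(\nabla y^a,\nabla y^b)\to\delta^{ab},\qquad\nabla^jy=o(r^{1-j})\quad(j\geq2).
\]
Over the exterior of a large ball, $y$ is a proper local diffeomorphism, hence a covering. This covering is trivial since $n\geq3$. It has a single sheet, because each sheet is unbounded and their union contains a connected neighbourhood of infinity. Thus $y$ is an end chart, and the last display shows that it is regular.
\end{proof}

The rate of decay comes from a Liouville theorem for the linearised system. We regard an algebraic curvature tensor as a $2$-form with values in $\Lambda^2\R^n$, so that the linearised second Bianchi identity reads $dK=0$.

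\begin{lem}\label{liouville}
Let $n\geq5$, and let $K$ be a smooth field of algebraic curvature tensors on $\R^n\setminus\{0\}$, with Schouten tensor $A$ and $s=\mathrm{tr}A$. Suppose that $K$ is integrable near $0$, tends to zero at infinity, and satisfies
\[
dK=0,\qquad\Delta s=0,\qquad\Delta A=(1-\theta)\partial^2s\qquad\text{on }\R^n\setminus\{0\}.
\]
Then $K=0$.
\end{lem}

\begin{proof}
We view $K$ as a distribution on $\R^n$. If a combination of $m$-th derivatives of a locally integrable function is supported at $0$, then it only involves derivatives of the Dirac mass $\delta_0$ of order less than $m$. This follows by testing against $\varphi(x)\eta(x/\epsilon)$, where $\eta$ is a cut-off and $\varphi=O(|x|^m)$.

In particular $dK=\omega\,\delta_0$, for a constant $\Lambda^2\R^n$-valued $3$-form $\omega$. From $d^2=0$ we get $\xi\wedge\omega=0$ for every covector $\xi$, so $\omega=0$ because $n>3$. Hence $dK=0$ on $\R^n$, and by contraction $\partial_jA_{ij}=\partial_is$ on $\R^n$. It follows that
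\[
Z_{ij}\doteq\Delta A_{ij}-(1-\theta)\partial_{ij}s-\theta\,\Delta s\,\delta_{ij}
\]
is divergence-free on $\R^n$. It is also supported at $0$, so $Z_{ij}=a_{ij}\delta_0+b_{ijl}\partial_l\delta_0$. The divergence condition says that $a=0$ and that $b_{ijl}$ is skew in $j,l$. Since $b_{ijl}$ is symmetric in $i,j$, it vanishes. Thus $Z=0$.

Taking the trace gives $(n-1)\theta\,\Delta s=0$ on $\R^n$. As $\theta\neq0$ and $s$ decays, $s=0$. Then $A$ is harmonic on $\R^n$ and decays, so $A=0$. By the contracted Bianchi identity $K$ is now co-closed as well as closed. It is therefore harmonic, and vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
The first claim is Proposition \ref{chart}. Let $n\geq5$, fix $0<\tau<n-2$, and work in regular coordinates. The function $b(\rho)\doteq\sup_{r\geq\rho}r^2|\Rm|$ is continuous, non-increasing and tends to zero. By Lemma \ref{est}, it is enough to show that $\rho^\tau b(\rho)$ is bounded.

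If it is not, there are $\rho_i\to\infty$ such that $\rho^\tau b(\rho)\leq\rho_i^\tau b(\rho_i)$ for $\rho_0\leq\rho\leq\rho_i$. This property persists if we increase $\rho_i$ to a radius where the supremum defining $b(\rho_i)$ is attained. We may thus assume that it is attained on $\Sigma_{\rho_i}$.

The metrics $g_i$ with components $g_{ab}(\rho_ix)$ converge to $\delta$ in $C^\infty_{loc}(\R^n\setminus\{0\})$. The tensors $K_i\doteq\Rm_{g_i}/b(\rho_i)$ satisfy
\[
|K_i|\leq|x|^{-2}\max\{1,|x|^{-\tau}\},\qquad\max_{|x|=1}|K_i|=1 .
\]
By Lemma \ref{est}, a subsequence converges in $C^\infty_{loc}(\R^n\setminus\{0\})$ to some $K\neq0$. This limit decays at infinity, and it is integrable near $0$ because $2+\tau<n$. Divide the Bianchi identity, \eqref{e1} and \eqref{e2} by $b(\rho_i)$. The quadratic terms tend to zero, so $K$ satisfies the equations of Lemma \ref{liouville}. Hence $K=0$, a contradiction.
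\end{proof}

\section{$J_g$ flat and Yamabe non-negative means flat}

From now on, $J$-flat ends are equipped with regular coordinates. We fix a unit vector $\mathbf e\in\R^n$. Since we have no rate of decay for $g$, the asymptotics of solutions to $L_gv=0$ will be described by rescaling.

\begin{lem}\label{dich}
Let $v>0$ solve $L_gv=0$ on a regular end. As $\rho\to\infty$, the functions $v_\rho(x)\doteq v(\rho x)/v(\rho\mathbf e)$ converge in $C^\infty_{loc}(\R^n\setminus\{0\})$ either to $1$ or to $|x|^{2-n}$.
\end{lem}

\begin{proof}
By the Harnack and Schauder estimates, every sequence $v_{\rho_i}$ with $\rho_i\to\infty$ subconverges to a positive harmonic function on $\R^n\setminus\{0\}$. By B\^ocher's theorem the limit is $a+b|x|^{2-n}$, with $a,b\geq0$ and $a+b=1$.

Let $\mu=\frac{n-2}2$. By \eqref{barrier}, $L_gr^{-\mu}>0$ for large $r$, so $r^\mu v$ has no local maximum there. Hence the continuous function $\rho\mapsto\max_{\Sigma_\rho}r^\mu v$ has no local maximum for large $\rho$, and it is eventually monotone. If it is eventually non-decreasing, then $at^\mu+bt^{-\mu}$ is non-decreasing on $(0,\infty)$ for every limit, which forces $b=0$. In the other case, $a=0$ for every limit.
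\end{proof}

We say that $v$ is \emph{slowly varying} on the end in the first case, and of \emph{Green type} in the second. In the first case $r|\nabla\log v|\to0$, and therefore $v=r^{o(1)}$.

Suppose now that $J_g=0$, $v>0$ and $L_gv=0$. Set $f\doteq\frac2{n-2}\log v$, so that $\tilde g\doteq e^{2f}g$ is scalar-flat and $Q_{\tilde g}=-2|S_{\tilde g}|^2_{\tilde g}$. Define
\[
w\doteq\begin{cases}\frac2{n-4}e^{\frac{n-4}2f}&\text{if }n\neq4,\\ f&\text{if }n=4,\end{cases}
\qquad V\doteq\nabla\Delta_gw+4S_g(\nabla w)-(n-2)\sigma_g\nabla w .
\]
Since $Q_g=0$, \eqref{conf} gives in every dimension
\begin{equation}\label{divV}
\dv_gV=-2e^{\frac{n+4}2f}|S_{\tilde g}|^2_{\tilde g}\leq0 .
\end{equation}
On each end let $\Phi(\rho)\doteq\int_{\Sigma_\rho}g(V,\nu)\,d\omega_g$, where $\nu$ is the unit normal pointing to infinity.

\begin{lem}\label{flux}
For all large $\rho$, we have $\Phi(\rho)\geq0$ if $v$ is slowly varying, and $\Phi(\rho)>0$ if $v$ is of Green type.
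\end{lem}

\begin{proof}
By scaling, $\Phi(\rho)=\big(\rho\,e^{f(\rho\mathbf e)/2}\big)^{n-4}\,\Psi(\rho)$. Here $\Psi(\rho)$ is the flux through $\Sigma_1$ of the field built in the same way from $v_\rho$ and the metric $g_{ab}(\rho x)$.

If $v$ is of Green type, the rescaled functions $w$ converge to a radial function $w_\infty$ with $w_\infty'=-2r^{3-n}$, so that $\Delta w_\infty=-4r^{2-n}$. Thus $\Psi(\rho)\to4(n-2)\Vol(S^{n-1})>0$.

Let $v$ be slowly varying. By \eqref{divV}, $\Phi$ is non-increasing, so it suffices to show that $\Phi(\rho)\to0$. We know that $\Psi(\rho)\to0$. The factor in front of $\Psi$ is $\rho^{-1+o(1)}$ if $n=3$ and $1$ if $n=4$, which settles these two cases. If $n\geq5$, Theorem \ref{decay} gives $\Delta_gv=\frac{n-2}2\sigma v=O(r^{1-n})$. By Lemma \ref{limit}, $v=a+O(r^{3-n})$, and $a>0$ because $v=r^{o(1)}$. Interior estimates and Theorem \ref{decay} then yield $\nabla^jv=O(r^{3-n-j})$ for $j\geq1$. Hence $V=O(r^{-n})$ and $\Phi(\rho)=O(\rho^{-1})$.
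\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The condition $Y([g])\geq0$ says that $L_g$ is non-negative on $C_0^\infty(M)$. By \cite[Theorem 1]{FCS}, this is equivalent to the existence of $v>0$ on $M$ with $L_gv=0$. Integrating \eqref{divV} over $\Omega_\rho$, we obtain
\[
\sum_{\text{ends}}\Phi(\rho)=-2\int_{\Omega_\rho}e^{\frac{n+4}2f}|S_{\tilde g}|_{\tilde g}^2\,dV_g .
\]
By Lemma \ref{flux}, both sides vanish for all large $\rho$. Therefore $\tilde g$ is Ricci-flat and $v$ is slowly varying on every end. In particular $e^f=r^{o(1)}$, and $\tilde g$ is complete.

On one of the ends put $\lambda(t)\doteq e^{f(t\mathbf e)}$. Then $t\lambda'/\lambda\to0$ and $e^{f(x)}/\lambda(|x|)\to1$. By l'H\^opital's rule,
\[
\int_{\rho_0}^\rho\lambda\,dt\sim\rho\lambda(\rho),\qquad\int_{\rho_0}^\rho\lambda^nt^{n-1}dt\sim\frac1n\big(\rho\lambda(\rho)\big)^n .
\]
So the region $\{\rho_0\leq r\leq\rho\}$ lies in a $\tilde g$-ball with fixed centre and radius $(1+o(1))\rho\lambda(\rho)$. Its $\tilde g$-volume is asymptotic to that of the Euclidean ball of this radius. By the equality case of the Bishop--Gromov inequality, $(M,\tilde g)\cong(\R^n,\delta)$.

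Finally, $g=e^{-2f}\tilde g$ is $Q$-flat. By \eqref{conf}, the function $e^{-\frac{n-4}2f}$ (or $f$, if $n=4$) is biharmonic on $(\R^n,\delta)$. It grows sublinearly, since $e^{f}=r^{o(1)}$ and the $\tilde g$-distance to a fixed point is $r^{1+o(1)}$. It is therefore constant, and $g$ is Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
On the given end $\sigma\geq0$, and \eqref{e1} reads $(-\Delta+\frac n2\sigma)\sigma=2|S|^2\geq0$. By the strong maximum principle, either $\sigma\equiv0$ or $\sigma>0$ in the interior of the end.

Suppose that $\sigma>0$. For any $\mu>n-2$, \eqref{barrier} shows that $r^{-\mu}$ is a subsolution of $-\Delta+\frac n2\sigma$ for large $r$. By the maximum principle, $\sigma\geq c_\mu r^{-\mu}$ with $c_\mu>0$. For $\mu$ close to $n-2$, this contradicts $\sigma=o(r^{-2})$ if $n=3$, our hypothesis if $n=4$, and Theorem \ref{decay} if $n\geq5$. Thus $\sigma\equiv0$ on the end, and then $S\equiv0$ there by \eqref{e1}.

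Let $U=(S,\nabla\sigma,\nabla^2\sigma)$. Differentiating \eqref{e1} once and twice, and using \eqref{e2}, we see that $|\Delta U|\leq C(|U|+|\nabla U|)$ on each compact subset of $M$. By Aronszajn's unique continuation theorem \cite{Aronszajn}, $U\equiv0$ on $M$. So $(M,g)$ is complete and Ricci-flat, with a $C^0$-Euclidean end, and the Bishop--Gromov inequality shows that it is Euclidean.
\end{proof}

\section{The four dimensional threshold, proof of Theorem \ref{main}(ii)}

Let $n=4$. In view of part (i), we may assume that $Y([g])<0$. We must show that $Y([g])\leq-8\pi\sqrt{6k}$, and examine the case of equality.

Fix a cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $g_\rho$ be the metric equal to $g$ on $\Omega_\rho$ and to $\chi(r/\rho)g+(1-\chi(r/\rho))\delta$ on the ends.

\begin{lem}\label{cut}
As $\rho\to\infty$, we have $\int_MQ_{g_\rho}dV_{g_\rho}\to0$ and $Y([g_\rho])\to Y([g])>-\infty$.
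\end{lem}

\begin{proof}
The function $Q_{g_\rho}$ is supported in $\{\rho\leq r\leq2\rho\}$. It is $o(\rho^{-4})$ there because the ends are regular, which proves the first claim.

Write $I_g(u)=\int_M(6|\nabla u|^2+R_gu^2)dV_g$ for $u\in C_0^\infty(M)$. On each end, Hardy's inequality gives $\int_{r\geq\rho}r^{-2}u^2\leq C\int_{r\geq\rho}|\nabla u|^2$, with $C$ independent of $\rho$. Since $R_g=o(r^{-2})$, this and H\"older's inequality on a compact set yield
\[
5\int_M|\nabla u|^2dV_g\leq I_g(u)+C\|u\|^2_{L^4}.
\]
In particular $Y([g])$ is finite. Outside $\Omega_\rho$ we have $|g_\rho-g|\leq\epsilon_\rho$ and $|R_g|+|R_{g_\rho}|\leq\epsilon_\rho r^{-2}$, where $\epsilon_\rho\to0$. Using Hardy's inequality again,
\[
|I_{g_\rho}(u)-I_g(u)|\leq C\epsilon_\rho\int_M|\nabla u|^2dV_g\leq C\epsilon_\rho\big(I_g(u)+C\|u\|_{L^4}^2\big).
\]
The $L^4$-norms of the two metrics differ by a factor $1+O(\epsilon_\rho)$, and the second claim follows.
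\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\phi$ be a smooth function on $M$ equal to $-2\log r$ far out on each end. As $g_\rho$ is Euclidean near infinity, $e^{2\phi}g_\rho$ extends smoothly, by inversion, to the closed manifold $N$ obtained by adding one point to each end. The flux of $\nabla\Delta(-2\log r)$ through a sphere of $\R^4$ is $16\pi^2$. Therefore, by \eqref{conf} and Lemma \ref{cut}, the total $Q$-curvature of $N$ in this conformal class is
\[
\int_M(Q_{g_\rho}+P_{g_\rho}\phi)\,dV_{g_\rho}=16\pi^2k+o(1).
\]

For large $\rho$ the class is Yamabe negative, so it contains a metric $\hat g_\rho=u_\rho^2g_\rho$ of scalar curvature $-12$. By \eqref{Q}, $Q_{\hat g_\rho}=\frac1{24}R_{\hat g_\rho}^2-\frac12|\mathring{\Ric}_{\hat g_\rho}|^2$, where $\mathring{\Ric}$ is the traceless Ricci tensor. Also $\int_NR_{\hat g_\rho}^2dV_{\hat g_\rho}=Y([g_\rho])^2$. Since the total $Q$-curvature is a conformal invariant,
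\begin{equation}\label{key}
Y([g_\rho])^2=384\pi^2k+12\int_N|\mathring{\Ric}_{\hat g_\rho}|^2dV_{\hat g_\rho}+o(1).
\end{equation}
Letting $\rho\to\infty$, we get $Y([g])^2\geq384\pi^2k$, that is, $Y([g])\leq-8\pi\sqrt{6k}$.

Suppose that equality holds. Then the integral in \eqref{key} tends to zero. On $\Omega_\rho$ we have $L_gu_\rho=-2u_\rho^3\leq0$, and $\int u_\rho^4\,dV_{g_\rho}=Y([g_\rho])^2/144$ is bounded. Hence the functions $u_\rho$ are locally uniformly bounded.

Since $Y([g])<0$, there is a smooth bounded domain $D$ on which $L_g$ has first Dirichlet eigenvalue $-\kappa<0$, with eigenfunction $\varphi>0$. For large $\rho$, Green's formula gives
\[
\int_D\varphi u_\rho(\kappa-2u_\rho^2)\,dV_g=\int_{\partial D}u_\rho\,\partial_\nu\varphi\,d\omega_g\leq0,
\]
so $\sup_Du_\rho^2\geq\kappa/2$. By the Harnack and Schauder estimates, a subsequence of $u_\rho$ converges in $C^\infty_{loc}(M)$ to a positive function $u$. The metric $u^2g$ has scalar curvature $-12$ and vanishing traceless Ricci tensor.
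\end{proof}

\section{$J_g$ flat need not mean flat, proof of Theorem \ref{example}}

In dimension four, \eqref{J} shows that $J_g=0$ if and only if $B_g=0$ and $Q_g=0$. The first condition is conformally invariant and holds for Einstein metrics. We shall achieve the second by a conformal blow-up of a closed Einstein manifold. This requires its total $Q$-curvature to be $16\pi^2$ and, since the scalar curvature is negative, some control of the kernel of the Paneitz operator. We obtain this control from symmetry.

Let $\Hy^2$ be the hyperbolic plane of curvature $-1$. For $m\geq7$, consider its tiling by equilateral triangles with angles $2\pi/m$. The symmetry group $\Gamma_m$ of this tiling is generated by the reflections in the sides of a triangle $\mathcal T_m$ with angles $\frac\pi2,\frac\pi3,\frac\pi m$, which is a fundamental domain. The next lemma is a gradient estimate of the type introduced by Li and Yau \cite{LiYau}.

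\begin{lem}\label{eigen}
Let $7\leq m\leq24$. If $u$ is a non-constant $\Gamma_m$-invariant function on $\Hy^2$ with $-\Delta u=\lambda u$, then $\lambda>\frac23$.
\end{lem}

\begin{proof}
As $\Gamma_m$ is cocompact, $\lambda>0$ and $u$ changes sign. Let $z$ be the increasing affine function of $u$ whose range is $[-1,1]$. Then $\Delta z=-\lambda(z+a)$ for a constant $a$ with $|a|<1$.

Fix $\mu>(1+\frac\lambda2)^2$ and let $F=|\nabla z|^2+\mu z^2$. We claim that $F\leq\mu$. Otherwise, at a maximum point of $F$ we have $|\nabla z|^2>\mu(1-z^2)\geq0$. The condition $\nabla F=0$ makes $\nabla z$ an eigenvector of $\nabla^2z$ with eigenvalue $-\mu z$, so $|\nabla^2z|^2\geq\mu^2z^2$. By Bochner's formula, at this point,
\begin{align*}
0\geq\tfrac12\Delta F&=|\nabla^2z|^2+(\mu-\lambda-1)|\nabla z|^2-\mu\lambda z(z+a)\\
&\geq\mu\big(\mu-\lambda-1+z^2-\lambda az\big)\geq\mu\big(\mu-(1+\tfrac\lambda2)^2\big)>0 .
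\end{align*}
This proves the claim, and hence $|\nabla z|\leq(1+\frac\lambda2)\sqrt{1-z^2}$.

The values $\pm1$ are both attained in $\mathcal T_m$. Integrating along the segment between two such points gives $\pi\leq(1+\frac\lambda2)D$, where $D$ is the diameter of $\mathcal T_m$, that is, the length of its hypotenuse. Now
\[
\cosh D=\cot\frac\pi3\cot\frac\pi m<\frac{24}{\sqrt3\,\pi}<\frac92 .
\]
Thus $D<\log9<\frac{3\pi}4$, and $\lambda>\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{Step 1: the Einstein manifold.} The pentagon with boundary word $aba^{-1}b^{-1}c$ defines a one-holed torus with a single vertex. Cut it into three triangles and double it along $c$. We obtain a closed orientable surface $F_1$, triangulated by $6$ triangles with one vertex of degree $18$. It carries an orientation-reversing involution $\alpha$ which preserves the triangulation. Making each triangle equilateral with angles $2\pi/18$ gives a smooth hyperbolic metric of area $4\pi$.

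Similarly, cut the decagon with boundary word $a_1a_1\cdots a_5a_5$ into $8$ triangles. This gives a closed non-orientable surface $F'$ with one vertex of degree $24$. Equilateral triangles with angles $2\pi/24$ make it hyperbolic, of area $6\pi$. Let $F_2$ be its orientable double cover. It has area $12\pi$ and two vertices, which are exchanged by the deck involution $\beta$.

The isometry $(\alpha,\beta)$ of $F_1\times F_2$ is a free, orientation-preserving involution. Let $(N,h)$ be the quotient. It is a closed orientable manifold with
\[
\Ric_h=-h,\qquad\Vol(N,h)=24\pi^2,\qquad Q_h=\tfrac23,\qquad P_h=\Delta_h\big(\Delta_h+\tfrac23\big).
\]
In particular $\int_NQ_hdV_h=16\pi^2$. The two points of $F_1\times F_2$ which are pairs of vertices project to a single point $p\in N$.

By construction $N=(\Hy^2\times\Hy^2)/\Pi$, where $\Pi$ has finite index in $\Gamma\doteq\Gamma_{18}\times\Gamma_{24}$. The preimage of $p$ in $\Hy^2\times\Hy^2$ consists of all pairs of vertices of the two tilings, so it is $\Gamma$-invariant.

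\emph{Step 2: the conformal factor.} We claim that there is a distribution $\phi$ on $N$ with
\begin{equation}\label{green}
P_h\phi+Q_h=16\pi^2\delta_p .
\end{equation}
Let $\Pi_0\subset\Pi$ be a normal subgroup of finite index in $\Gamma$, and let $X=(\Hy^2\times\Hy^2)/\Pi_0$. This closed manifold covers $N$, and the finite group $\Gamma/\Pi_0$ acts on it by isometries. The lift $\Xi$ of $16\pi^2\delta_p-Q_h$ to $X$ is invariant under this group, and has total mass zero.

The kernel of $P_h$ on $X$ is spanned by the constants and by the eigenfunctions of $-\Delta_h$ with eigenvalue $\frac23$. On $\Gamma$-invariant functions, each eigenvalue of $-\Delta_h$ is the sum of a $\Gamma_{18}$-invariant and a $\Gamma_{24}$-invariant eigenvalue of $\Hy^2$. By Lemma \ref{eigen}, it is either zero or larger than $\frac23$. So the group average of any element of $\ker P_h$ is constant, and $\Xi$ annihilates $\ker P_h$. By the Fredholm alternative, $P_h\phi=\Xi$ has a solution on $X$. Its average is invariant and descends to $N$, which proves the claim.

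\emph{Step 3: the AE metric.} The function $\phi$ is smooth on $M\doteq N\setminus\{p\}$. Let $g\doteq e^{2\phi}h$. By \eqref{conf} and \eqref{green}, $Q_g=0$. Since $g$ is conformally Einstein, $B_g=0$. Hence $J_g=0$.

In normal coordinates $z$ at $p$ we have $P_h(-2\log|z|)=16\pi^2\delta_p+\zeta$, with $\partial^j\zeta=O(|z|^{-2-j})$. Thus $\psi\doteq\phi+2\log|z|$ satisfies $P_h\psi=-Q_h-\zeta\in L^q$ near $p$ for all $q<2$. It follows that $\psi\in W^{4,q}$, and so $\psi\in C^1$. Adding a constant to $\phi$, we may assume that $\psi(p)=0$. Then $\psi=O(|z|)$, and scaled Schauder estimates give $\partial^j\psi=O(|z|^{1-j})$ for all $j$. In the coordinates $x=z/|z|^2$, the metric $g=e^{2\psi}|z|^{-4}h$ therefore satisfies $\partial^j(g-\delta)=O(r^{-1-j})$. So $(M,g)$ is AE with one end.

\emph{Step 4: several ends and the Yamabe invariant.} The manifold $N$ fibres over $F'$ with connected fibres, and $\pi_1(F')$ surjects onto $\mathbb Z$. Hence $N$ has a connected $k$-fold cover $N_k$ for each $k\geq1$. Removing the $k$ preimages of $p$ and lifting $g$, we obtain a $J$-flat AE manifold with $k$ ends. Its Yamabe invariant is that of $(N_k,[h])$, namely
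\[
R_h\,\Vol(N_k,h)^{1/2}=-4\sqrt{24\pi^2k}=-8\pi\sqrt{6k}.
\]
Since this is negative, the metric is not flat.
\end{proof}

We close with the examples in all dimensions announced in the introduction.

\begin{prop}\label{radial}
For $n\geq3$, consider
\[
g=\big(1+(n-4)r^{2-n}\big)^{\frac4{n-4}}\delta\quad(n\neq4),\qquad g=e^{4/r^2}\delta\quad(n=4),
\]
on $\{r>1\}\subset\R^3$ if $n=3$, and on $\R^n\setminus\{0\}$ if $n\geq4$. Then $g$ is complete and $J$-flat, and $Y([g])>0$. The end $r\to\infty$ is AE of order $n-2$, and $|\Rm|$ is comparable to $r^{-n}$ there.
\end{prop}

\begin{proof}
Completeness is clear from the formulae, and $Y([g])>0$ because $g$ is conformal to a Euclidean domain. At infinity $g=(1+4r^{2-n}+O(r^{4-2n}))\delta$, with corresponding estimates for the derivatives. This gives the statement on the curvature, and also $J_g=O(r^{-n-2})$.

As $r^{2-n}$ is harmonic, \eqref{conf} shows that $Q_g=0$. Thus $J_g$ is traceless and divergence-free. Since $r\partial_r$ is a conformal Killing field, $\int_{\Sigma_\rho}J_g(r\partial_r,\nu)\,d\omega_g$ does not depend on $\rho$. It is $O(\rho^{-2})$, so it vanishes. By rotational symmetry $J_g(\nu,\nu)=0$, and a traceless $O(n)$-invariant symmetric $2$-tensor with this property is zero.
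\end{proof}

\end{document}
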